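# Source Coding When the Side Information May Be Delayed by More Than One Symbol

Claude

*Autonomous unpublished manuscript*

**Abstract**—When a hidden Markov source is described to a decoder that observes the underlying chain with delay $d$, the rate-distortion trade-off is known in single-letter form for $d\le1$, even if the encoder does not know whether the delay occurs. This paper treats all delays $d\ge2$. For finite alphabets, it is shown that the restriction $d\le 1$ cannot be removed: for one fixed source and distortion metric, no finite-letter formula gives the rate-distortion function at any $d\ge2$. Nevertheless, an $\ell$-letter formula locates the whole rate-distortion region within $(\log|\mathcal Y|)/\ell$ bits, uniformly in $d$. Under a positivity condition, an exact finite-letter formula holds at small Hamming distortion. For Gaussian sources, the single-message problem is solved for every delay and every pair of distortions. The solution is a variant of reverse water-filling governed by two polynomials of degree less than $d$.

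**Index Terms**—Rate-distortion function, delayed side information, feedforward, hidden Markov model, Gaussian process, finite-letter characterization.

## I. Introduction

A sensor records a physical quantity $Y^n=(Y_1,\dots,Y_n)$ together with a processed version $X^n$, and describes the latter to a distant receiver by a message $M$ of $nR$ bits. The receiver measures the physical quantity as well, but $d$ samples late. Its estimate of $X_i$ can thus depend only on $M$ and $Y^{i-d}$. We call this the *point-to-point model*.

The sensor may also be unsure whether the measurements are late. Its message must then serve two decoders: decoder 1, which knows $Y^{i-d}$ at time $i$, and decoder 2, which knows $Y^i$. Decoder 2 may in addition receive a message $M_\Delta$ of $n\Delta R$ bits. Simeone and Permuter [1] studied both settings for hidden Markov sources and solved the lossy problem for $d\le1$. We are concerned with the remaining delays.

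### A. Preliminary Considerations and Related Work

The following lemma collects the results that we extend. Definitions are given in Sec. II.

**Lemma 1** ([1])**.** *For a finite-alphabet hidden Markov source and any $d\geq 1$, the point-to-point rate at zero Hamming distortion is*
$$R_d(0)=H(X_{d+1}|X_2^d,Y_1).\tag{1}$$
*For general distortion metrics, let $(X,Y,Y')$ be distributed as $(X_i,Y_i,Y_{i-d})$. The rate pairs that satisfy*
$$R\ge I(Y;Z_1|Y')+I(X;Z_1U|YY'),\qquad R+\Delta R\ge I(Y;Z_1|Y')+I(X;Z_1Z_2U|YY')\tag{2}$$
*for some $p(z_1,z_2,u|x,y,y')$ meeting the distortion constraints are achievable. For $d\le1$ they form the rate-distortion region.*

For a unit-variance Gauss-Markov chain with correlation $\rho$, observed in white noise of variance $\sigma^2$, reference [1] also derives the point-to-point achievable rate
$$\frac12\log^+\frac{1-\rho^{2d}+\sigma^2}{D}\tag{3}$$
and shows its optimality for $d\le1$.

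The case $X_i=Y_i$ is known as source coding with feedforward [2]. Multi-letter expressions for arbitrary delay were given by Venkataramanan and Pradhan, in [3] for feedforward and in [4] for general side information. The same authors [5] identified distortion measures for which a prescribed test channel is optimal. Naiss and Permuter [6] gave computable upper bounds that converge to the feedforward rate-distortion function. To our knowledge, even the Gauss-Markov feedforward rate-distortion function was not known at all distortions for any finite $d\ge2$.

Obstructions to single-letter formulas have been found for certain Markov channels by Agarwal [7], through undecidability, and for hidden Markov entropy rates by Watanabe [8], through a perturbation argument. We use instead the fact that finite-dimensional optimization produces only o-minimal functions. Khan [9] applies this fact to establish regularity of a channel capacity.

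### B. Contributions

The model is described in Sec. II. We then obtain the following results.

- We extend (1) to an interval of positive Hamming distortions for every delay, under a positivity condition (Sec. III-A).
- We exhibit a source whose rate-distortion function has no finite-letter formula for any $d\ge2$ (Sec. III-C). Hence $d\le1$ is exactly the range of delays for which a general characterization such as (2) exists.
- We characterize the two-decoder region for every delay by $\ell$-letter inner and outer bounds that are $(\log|\mathcal Y|)/\ell$ bits apart (Sec. IV-A).
- For Gaussian sources, not necessarily hidden Markov, we determine the two-decoder rate-distortion function with $\Delta R=0$ for all delays and distortions (Sec. IV-C). This includes the point-to-point model.

Sec. V applies the results to the two examples of [1].

## II. System Model

In the *finite-alphabet model*, $(Y_i)_{i\in\mathbb Z}$ is a stationary, irreducible and aperiodic Markov chain on a finite set $\mathcal Y$. The symbols $X_i\in\mathcal X$ are the outputs of a memoryless channel with inputs $Y_i$. Decoder $j$ has a finite reconstruction alphabet $\mathcal Z_j$ and a distortion metric $\mathsf d_j:\mathcal X\times\mathcal Y\times\mathcal Z_j\to[0,\infty)$. Rates are in bits and $\log=\log_2$.

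In the *Gaussian model*, $(Y_i)$ is any zero-mean stationary Gaussian process with positive one-step prediction error. We denote its Wold coefficients by $a_0>0,a_1,a_2,\dots$. The source is $X_i=Y_i+\sigma V_i$, where $\sigma\ge0$ and the $V_i$ are i.i.d. $\mathcal N(0,1)$ and independent of $(Y_i)$. Both metrics are $(x-z)^2$. Rates are in nats.

Fix a delay $d\ge1$. A code of length $n$ maps $(X^n,Y^n)$ to messages $(M,M_\Delta)$. The estimate $Z_{1i}$ is a function of $(M,Y^{i-d})$, and $Z_{2i}$ is a function of $(M,M_\Delta,Y^i)$. A nonnegative pair $(R,\Delta R)$ belongs to the *rate-distortion region* $\mathcal R_d(D_1,D_2)$ if, for every $\epsilon>0$ and all large $n$, some code has rates at most $R+\epsilon$ and $\Delta R+\epsilon$ and satisfies
$$\frac1n\sum_{i=1}^n\mathrm E[\mathsf d_j(X_i,Y_i,Z_{ji})]\le D_j+\epsilon,\qquad j=1,2.$$
The least $R$ with $\Delta R=0$ is denoted by $R_d(D_1,D_2)$. When decoder 2 is absent we write $R_d(D_1)$.

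We call a real function *finite-letter* if its graph is defined by a finite formula made of real constants, $+$, $\times$, $\exp$, $=$, $<$, logical connectives, and quantifiers over real variables. This covers every expression built from entropies and expectations by finitely many infima and suprema over distributions on finite alphabets, with or without Markov conditions. The number of variables and the sizes of their alphabets may depend on the source, the metric and the delay. We will use Wilkie's theorem [10]: *a subset of $\mathbb R$ defined by such a formula is a finite union of points and intervals.*

*Notation*: We write $x_a^b=(x_a,\dots,x_b)$ and $x^b=x_1^b$, which is empty for $b\le0$. The binary entropy function is $H_b$, the indicator function is $1(\cdot)$, and $u^+=\max\{u,0\}$. The fractional part of $r$ is $\{r\}$.

## III. Point-to-Point Model

This section concerns the finite-alphabet model with decoder 1 only.

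### A. Small Hamming Distortion

**Proposition 1.** *Let $\mathcal Z_1=\mathcal X$, $|\mathcal X|\ge2$ and $\mathsf d_1(x,y,z)=1(x\ne z)$. Suppose that $\tau=\min_{x,y}\Pr[X_1=x|Y_0=y]>0$. Then, for every $d\ge1$ and $0\le D\le\tau^d/(8d)$,*
$$R_d(D)=H(X_{d+1}|X_2^d,Y_1)-H_b(D)-D\log(|\mathcal X|-1).\tag{4}$$

The converse is proved in Appendix A.

*Remark 1.* This is the counterpart, with delayed side information, of Gray's theorem [11] on the tightness of the Shannon lower bound for Markov sources. As in [11], the proof inverts a symmetric backward channel. Here the inverse is applied to a causally conditioned distribution.

### B. Proof of Achievability for Proposition 1

We construct a test channel for Proposition 3 of Sec. IV, whose proof does not depend on this section. Fix a length $\ell$ and condition on $Y_0=y_0$. Ordering the variables as $X_1,\dots,X_d,Y_1,X_{d+1},Y_2,\dots$ gives
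$$p(x^\ell,y^\ell|y_0)=P(x^\ell\|y^\ell)\,P'(y^\ell\|x^\ell),$$
where $P$ collects the conditional probabilities of the $x_i$ and $P'$ those of the $y_i$. Conditional distributions in $P'$ given null events are chosen arbitrarily. The $i$th factor of $P$ is $p(x_i|x^{i-1},y_0)$ for $i\le d$ and $p(x_i|x_{i-d+1}^{i-1},y_{i-d})$ for $i>d$. Each is an average of probabilities $\Pr[X_i=x_i|Y_{i-1}=y]$, and so is at least $\tau$.

The symmetric channel $p_D(x|z)$ with error probability $D$ has matrix $(1-\delta)I+\delta\Pi$. Here $\Pi$ averages a function uniformly over $\mathcal X$, and $\delta=D|\mathcal X|/(|\mathcal X|-1)\le\tau^d/(4d)$. The inverse matrix is $(I-\delta\Pi)/(1-\delta)$. Let $Q(\cdot\|y^\ell)$ be obtained by applying this inverse to each coordinate of $P(\cdot\|y^\ell)$.

We first show that $Q>0$. Fix $y^\ell$, and put $f_0=P$ and $f_j=(I-\delta\Pi_j)f_{j-1}$, where $\Pi_j$ acts on coordinate $j$. We claim that $c_j=f_j/f_{j-1}$ lies in $[1-\frac1{2d},1]$ and depends only on the first $j+d-1$ coordinates.

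Assume the claim for smaller indices. Changing coordinate $j$ in $f_{j-1}=Pc_1\cdots c_{j-1}$ affects only the factors $j,\dots,j+d-1$ of $P$ and the factors $c_{j-d+1},\dots,c_{j-1}$. These involve only the first $j+d-1$ coordinates, and their product changes by a ratio of at most $\tau^{-d}(1-\frac1{2d})^{-(d-1)}\le2\tau^{-d}$. Therefore
$$1\ge c_j=1-\delta\,\frac{\Pi_jf_{j-1}}{f_{j-1}}\ge1-2\delta\tau^{-d}\ge1-\frac1{2d},$$
which proves the claim.

The inverse channel preserves sums. Hence $Q(z^\ell\|y^\ell)$ is a distribution whose marginal on $z^i$ depends only on $y^{i-d}$, so it factors as $\prod_iQ(z_i|z^{i-1},y^{i-d})$. Draw a codetree $U$ level by level: the label $U_i(y^{i-d})$ is drawn from the $i$th factor, given the earlier labels on its path. For each fixed $y^\ell$, the labels on the corresponding path have distribution $Q(\cdot\|y^\ell)$. Set
$$p(u,x^\ell,y^\ell|y_0)=p(u|y_0)\,P'(y^\ell\|x^\ell)\prod_{i=1}^\ell p_D\big(x_i\,|\,u_i(y^{i-d})\big).$$
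Summing over $u$ returns the source distribution. Given $u$ and all earlier variables, $X_i$ has distribution $p_D(\cdot|u_i(Y^{i-d}))$. The distortion is therefore $D$, and
$$I(X^\ell Y^\ell;U|Y_0)=\sum_{i=1}^\ell H(X_i|X^{i-1},Y_0,Y^{i-d})-\ell\big[H_b(D)+D\log(|\mathcal X|-1)\big].$$
Proposition 3 with $\ell\to\infty$ shows that (4) is achievable. ∎

### C. General Distortion Metrics

We now show that no finite-letter formula exists in general. Let $\xi_i=(S_i,C_i,B_i(0),B_i(1))$ be i.i.d. and uniform on $\{0,1\}^4$, and let
$$X_i=Y_i=\big(B_{i-1}(0),B_{i-1}(1),\xi_i\big).\tag{5}$$
This is an irreducible aperiodic chain with 64 states. A reconstruction letter is $z=(k,s,c,b,b')\in\{0,1\}^5$, and its distortion is
$$\mathsf d_1(X_i,Y_i,z)=5\big[1(s\ne S_i)+1(b\ne B_i(k))+1(b'\ne B_{i-1}(k))\big]+\big[1+4\cdot1(k\ne S_i)\big]1(c\ne C_i).\tag{6}$$
In words, the decoder selects one of two tracks $B(0),B(1)$ and reports its last two bits, along with $S_i$ and $C_i$. A change of track requires one extra bit of description. An error on $C_i$ is cheap when the selected track equals $S_i$.

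**Proposition 2.** *Consider (5)–(6) with any $d\ge2$. Let $L_d(\lambda)=\inf_{D\ge0}[R_d(D)+\lambda D]$, and let $\lambda(r)=-\log(2^{2/r}-1)$ for $r>2$. Then, as $r\to\infty$,*
$$r^4\Big[3-\frac{r+2}{r(r+1)}-L_d(\lambda(r))\Big]=\{r\}(1-\{r\})+O(1/r).\tag{7}$$
*Consequently, $R_d(D)$ is not finite-letter on any interval $[0,D_0]$ with $D_0>0$.*

*Proof:* Put $\lambda=\lambda(r)$, $h=2/r$, $t=2^{-\lambda}=2^h-1$, $m=\lfloor r\rfloor$ and
$$J_n=\max_{k^n\in\{0,1\}^n}\Big[h\sum_{i=1}^n1(k_i=S_i)-\sum_{i=1}^{n-1}1(k_{i+1}\ne k_i)\Big].\tag{8}$$
Appendix C shows that
$$\bar J=\lim_{n\to\infty}\frac{\mathrm E[J_n]}n=\frac{r+2}{r(r+1)}+\frac{\{r\}(1-\{r\})}{r(r+1)(m+1)(m+2)}.\tag{9}$$
The scheme of Sec. III-D and the converse of Appendix B give
$$3-\bar J-4\log(1+t^5)\le L_d(\lambda)\le3-\bar J.\tag{10}$$
Since $t=O(1/r)$, equation (7) follows.

Suppose that $R_d$ is finite-letter on $[0,D_0]$. As $L_d\le3$, for large $\lambda$ the infimum defining $L_d$ may be restricted to this interval. The left side of (7) is then a finite-letter function of $r$ on a half-line. The set on which it exceeds $1/8$ contains $m+\frac12$ but not $m$, for every large integer $m$. This contradicts Wilkie's theorem. ∎

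*Remark 2.* Up to an affine change, (8) is the ground-state energy of an Ising chain in a binary random field. Its piecewise linear dependence on the field is classical [12]. What is new here is the reduction (10), whose error is of smaller order than the oscillation in (9).

*Remark 3.* Taking $D_2$ large shows that the two-decoder region has no finite-letter description either. Proposition 2 does not exclude formulas whose auxiliary alphabets have no cardinality bound, such as the one given for broadcast channels in [13].

### D. Proof of Achievability for Proposition 2

We prove the upper bound in (10). Divide the source into blocks of length $\ell$. For each block the encoder sends $S^\ell$, from which both ends compute the same maximizer $k^\ell$ of (8). Let $N$ be the number of indices with $k_i=S_i$, and $N'$ the number of changes of track.

The encoder then sends the $\ell+1+N'$ distinct bits among $B_{i-1}(k_i)$ and $B_i(k_i)$, $1\le i\le\ell$. It also sends the $\ell-N$ bits $C_i$ with $k_i\ne S_i$.

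The remaining bits $C_i$ are i.i.d. and uniform given the sequence $(S_i)$. They are collected over many blocks and compressed to Hamming distortion $\delta=t/(1+t)$ at rate $1-H_b(\delta)$. By the law of large numbers, fixed-length messages suffice with probability tending to one. Since $H_b(\delta)-\lambda\delta=\log(1+t)=h$, the resulting pair $(R,D)$ satisfies
$$\ell(R+\lambda D)=3\ell+1+\mathrm E[N'-hN]=3\ell+1-\mathrm E[J_\ell].$$
Letting $\ell\to\infty$ completes the proof. ∎

## IV. When the Side Information May Be Delayed

### A. Finite-Alphabet Sources

Although the region has no finite-letter description, it can be computed with an explicit error. A *codetree* of length $\ell$ for decoder 1 is a sequence of maps $u_{1i}:\mathcal Y^{i-d}\to\mathcal Z_1$, $1\le i\le\ell$. For decoder 2 it is a sequence of maps $u_{2i}:\mathcal Y^i\to\mathcal Z_2$. There are finitely many of each.

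**Proposition 3.** *Let $\mathcal R_d^{(\ell)}(D_1,D_2)$ be the set of nonnegative pairs $(R,\Delta R)$ such that*
$$\ell R\ge I(X^\ell Y^\ell;U_1|Y_0),\qquad\ell(R+\Delta R)\ge I(X^\ell Y^\ell;U_1U_2|Y_0)\tag{11}$$
*for some distribution $p(u_1,u_2|y_0,x^\ell,y^\ell)$ on codetrees under which $Z_{1i}=U_{1i}(Y^{i-d})$ and $Z_{2i}=U_{2i}(Y^i)$ have average distortions at most $D_1$ and $D_2$. Then, for all $d,\ell\ge1$,*
$$\mathcal R_d^{(\ell)}(D_1,D_2)+\Big(\frac{\log|\mathcal Y|}\ell,0\Big)\subseteq\mathcal R_d(D_1,D_2)\subseteq\mathcal R_d^{(\ell)}(D_1,D_2).$$
*In particular, $\mathcal R_d=\bigcap_\ell\mathcal R_d^{(\ell)}$.*

The converse is proved in Appendix A.

*Remark 4.* The argument adapts the bounds of Wyner and Ziv for sources with memory [14], using codetrees [3] and the demultiplexing scheme of [1]. By Proposition 2, no finite part of the intersection is exact at all distortions in general.

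### B. Proof of Achievability for Proposition 3

Fix a test channel, divide the source into blocks of length $\ell$, and reconstruct the first block arbitrarily. The encoder includes the endpoints $Y_\ell,Y_{2\ell},\dots$ in $M$, at rate $(\log|\mathcal Y|)/\ell$. Given the endpoints, the other blocks are independent. Those with endpoints $(a,b)$ are distributed as $(X^\ell,Y^\ell)$ given $Y_0=a$, $Y_\ell=b$. By the ergodic theorem, their relative frequency tends to $\Pr[Y_0=a,Y_\ell=b]$.

For an i.i.d. source $B$, the successive refinement theorem [15] attains the distortions of any test channel $p(u_1,u_2|b)$ with first-stage rate $I(B;U_1)$ and total rate $I(B;U_1U_2)$. Apply it to each class $(a,b)$, with codetrees as reconstruction letters. Each decoder recovers its codetrees from the messages alone and follows them as the side information arrives.

The first-stage and total rates per block are $I(X^\ell Y^\ell;U_1|Y_0Y_\ell)$ and $I(X^\ell Y^\ell;U_1U_2|Y_0Y_\ell)$. By the chain rule, they do not exceed the right sides of (11). Since bits can be moved from $M_\Delta$ to $M$, the inner bound follows. ∎

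### C. Gaussian Sources

All functions below are defined on the unit circle and have real Fourier coefficients, $f=\sum_kf_kz^k$. We write $\int f$ for the average over the circle and $\|f\|^2=\int|f|^2$. We put $[f]_{<m}=\sum_{k<m}f_kz^k$, $f_-=[f]_{<0}$ and $f_+=f-f_-$. The space $H^\infty$ consists of the bounded functions with $f_-=0$. The source enters only through $\sigma$ and
$$A(z)=a_0+a_1z+\dots+a_{d-1}z^{d-1}.$$

Call a triple $(G,F,S)$ *admissible* if $G\in H^\infty$, $G_0>0$ and, almost everywhere,
$$|G|\le1,\qquad0\le S\le1,\qquad|F|^2\le(1-|G|^2)(1-S).\tag{12}$$
Evaluating a $2\times2$ determinant shows that, for $S\ge0$, condition (12) is equivalent to
$$|uG+vF|^2+|v|^2S\le|u|^2+|v|^2\quad\text{for all }u,v\in\mathbb C.\tag{13}$$
To such a triple we attach the quantities
$$\mathsf R=-\ln G_0-\frac12\int\ln S,\qquad\mathsf D_1=\big\|[AG+\sigma F]_{<d}\big\|^2+\sigma^2\!\int S,\qquad\mathsf D_2=\sigma^2\|F_-\|^2+\sigma^2\!\int S.$$

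**Proposition 4.** *In the Gaussian model, for all $d\ge1$ and $D_1,D_2>0$,*
$$R_d(D_1,D_2)=\inf\big\{\mathsf R:\ (G,F,S)\text{ admissible},\ \mathsf D_1\le D_1,\ \mathsf D_2\le D_2\big\}.\tag{14}$$
*The function $R_d(D_1)$ is obtained by omitting the constraint on $\mathsf D_2$.*

Achievability is proved in Sec. IV-D and the converse in Appendix D.

*Remark 5.* By (13), problem (14) is convex. Its value is finite, as one sees by taking $F=0$ and small constants $G$ and $S$. It is therefore continuous for $D_1,D_2>0$. Formula (14) is similar in spirit to Kim's variational formula for the Gaussian feedback capacity [16].

We now solve (14) for $\sigma>0$. The case $\sigma=0$ is treated in Sec. V-B. We use two standard facts [17]:

- A bounded $w\ge0$ with $\int\ln w>-\infty$ is the modulus of a unique outer function $f\in H^\infty$ with $f_0=\exp\int\ln w$. This function has no zeros in the open disc.
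- If the quotient of an $H^\infty$ function by an outer function is bounded on the circle, then it belongs to $H^\infty$.

Polynomials of degree less than $d$ are identified with vectors in $\mathbb R^d$, and $\mathbf e_0=(1,0,\dots,0)^\top$. For a power series $f$, let $\mathsf T(f)$ be the $d\times d$ lower triangular Toeplitz matrix of multiplication by $f$ modulo $z^d$.

Fix two water levels $0<\theta\le\theta'$ and put $t=\sigma^2/\theta$. Let $\alpha,\beta$ be real polynomials of degree less than $d$ with $\alpha_0>0$. At each point of the circle, let $\gamma$ be the positive part of the larger root of
$$(\gamma+1-t)(\gamma+|\alpha|^2)=t|\beta|^2.\tag{15}$$
Define outer functions $\nu,\mu$ and functions $\psi,\chi$ by
$$|\nu|^2=\theta(|\alpha|^2+\gamma),\qquad|\mu|^2=|\alpha|^2+\frac{\gamma(\gamma+1-t)}{1+\gamma},\qquad\psi=\frac\mu\nu,\qquad\chi=\beta\bar\psi.\tag{16}$$

**Proposition 5.** *Let $\sigma>0$ and $d\ge1$. For all $0<\theta\le\theta'$, the $2d$ equations*
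$$\mathsf T(A/\nu)\,\alpha=\beta+(\theta'-\theta)\,\mathsf T(\psi)\mathsf T(\psi)^\top\beta,\qquad\alpha+\mathsf T(A/\nu)^\top\beta=\mathbf e_0/\alpha_0\tag{17}$$
*have a solution $(\alpha,\beta)$ with $\alpha_0>0$. For any such solution put*
$$R^*=\ln\frac{\mu_0}{\alpha_0}+\frac12\int\ln(1+\gamma),\qquad D_2^*=\theta^2\|\chi_-\|^2+\int\frac{\sigma^2}{1+\gamma},\qquad D_1^*=D_2^*+\theta'^2\|\chi_+\|^2.\tag{18}$$
*Then $R_d(D_1^*,D_2^*)=R^*$ and, for all $D_1,D_2>0$,*
$$R_d(D_1,D_2)=\sup_{0<\theta\le\theta'}\Big[R^*-\frac{D_1-D_1^*}{2\theta'}-\Big(\frac1{2\theta}-\frac1{2\theta'}\Big)(D_2-D_2^*)\Big].\tag{19}$$

Equal water levels give the point-to-point model, whose solution is simpler.

**Corollary 1.** *Let $\sigma>0$ and $d\ge1$. For every $\theta>0$ there are real polynomials $\alpha,\beta$ of degree less than $d$, with $\alpha_0>0$, such that*
$$|\alpha|^2+|\beta|^2=1,\qquad\nu\beta\equiv A\alpha\pmod{z^d},\tag{20}$$
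*where $\nu$ is outer with $|\nu|^2=\max\{\sigma^2,\theta|\alpha|^2\}$. Any such pair gives a point of the rate-distortion function,*
$$D=\int\min\{\theta,\ \sigma^2+\theta|\beta|^2\},\qquad R_d(D)=\frac12\int\ln\frac{\max\{\sigma^2,\theta|\alpha|^2\}}{\theta\alpha_0^2}.\tag{21}$$
*Every $D$ with $0<D<D_{\max}=\|A\|^2+\sigma^2$ arises in this way, and $R_d(D)=0$ for $D\ge D_{\max}$.*

Proposition 5 is proved in Appendix E and Corollary 1 in Appendix F.

*Remark 6.* For $d=1$, equations (20)–(21) reduce to $R_1(D)=\frac12\ln^+\big((a_0^2+\sigma^2)/D\big)$, in agreement with (3). For constant $\nu$, problem (20) is a factorization of the kind that occurs in the $SU(2)$ nonlinear Fourier transform [18]. Water-filling enters through the dependence of $\nu$ on $\alpha$.

### D. Proof of Achievability for Proposition 4

We start with a reduction that is also used in the converse. Let $W_1,W_2,\dots$ be the Gram–Schmidt orthonormalization of $Y_1,Y_2,\dots$. These variables are i.i.d. $\mathcal N(0,1)$, and $W^i$ and $Y^i$ determine each other. Put $W_j=0$ for $j\le0$ and
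$$\tilde X_i=\sum_{k=0}^{d-1}a_kW_{i-k}+\sigma V_i.$$
Finite-past innovations approach infinite-past innovations in mean square, so $\mathrm E[Y_iW_{i-k}]\to a_k$. Hence $X_i-\tilde X_i$ is a function of $W^{i-d}$ plus a term whose mean square tends to zero.

We may therefore assume that decoder 1 estimates $\tilde X_i$ from $(M,W^{i-d})$ and that decoder 2 estimates $\sigma V_i$ from $(M,W^i)$. The encoder knows $(W^n,V^n)$. If $\sigma=0$, the sequence $V^n$ is only private randomness and can be fixed at its best realization.

Take an admissible triple with $\mathsf R<\infty$. Let $\mathbf A,\mathbf G,\mathbf F,\mathbf S$ be the $\ell\times\ell$ Toeplitz matrices of $A,G,F,S$, so that $\mathbf G_{ij}=G_{i-j}$ and so on. Define
$$\mathbf K=\begin{bmatrix}\mathbf G\mathbf G^\top&\mathbf G\mathbf F^\top\\ \mathbf F\mathbf G^\top&\mathbf F\mathbf F^\top+\mathbf S\end{bmatrix}.\tag{22}$$
Regard $u,v\in\mathbb R^\ell$ as polynomials. The quadratic form of $\mathbf K$ at $(u,v)$ is at most $\int(|\bar Gu+\bar Fv|^2+S|v|^2)$, so (13) gives $\mathbf K\preceq I$. Szegő's inequality $\det\mathbf S\ge\exp(\ell\int\ln S)$ [19] gives $-\frac12\ln\det\mathbf K\le\ell\mathsf R$.

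The encoder divides $(W,V)$ into blocks of length $\ell$ and expresses each block in an orthonormal eigenbasis of $\mathbf K$. This produces $2\ell$ independent i.i.d. standard Gaussian streams. A stream with eigenvalue $\lambda$ is compressed to mean square error at most $\lambda$, at a rate arbitrarily close to $-\frac12\ln\lambda$, with conditional-mean reconstruction. The errors of different streams are independent and have zero mean. The covariance of the block error $(W-\hat W,V-\hat V)$, averaged over blocks, is therefore at most $\mathbf K$.

Let $[\mathbf B]_{\ge m}$ retain the entries $\mathbf B_{ij}$ with $i-j\ge m$. In each block the decoders output
$$Z_1=\mathbf A\hat W+\sigma\hat V+[\mathbf A\mathbf G+\sigma\mathbf F]_{\ge d}\,\mathbf G^{-1}(W-\hat W),\qquad Z_2=\sigma\hat V+\sigma[\mathbf F]_{\ge0}\,\mathbf G^{-1}(W-\hat W).$$
These rules respect the delays because $\mathbf G^{-1}$ is lower triangular.

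The errors $\mathbf AW+\sigma V-Z_1$ and $\sigma V-Z_2$ are linear in the block error. Their second moments can thus only increase if the block error is replaced by $(\mathbf G\zeta,\mathbf F\zeta+\eta)$, where $\zeta$ is white and $\eta$ is independent of $\zeta$ with covariance $\mathbf S$. The first then has total second moment
$$\sum_{i-j<d}(\mathbf A\mathbf G+\sigma\mathbf F)_{ij}^2+\sigma^2\operatorname{tr}\mathbf S\le\ell\mathsf D_1,$$
since $\mathbf A\mathbf G$ is the Toeplitz matrix of $AG$. In the same way, the second has total second moment at most $\ell\mathsf D_2$.

Finally, $\tilde X$ equals $\mathbf AW+\sigma V$ except in the first $d-1$ positions of a block. There decoder 1 outputs zero instead, which costs $O(1/\ell)$ per symbol. Letting $\ell\to\infty$ completes the proof. ∎

## V. Examples

### A. Binary Hidden Markov Model

Let $(Y_i)$ be a binary symmetric chain with transition probability $0<\varepsilon\le\frac12$. Let $X_i$ be the output of a binary symmetric channel with input $Y_i$ and crossover probability $q\le\frac12$. Proposition 1 applies with $\tau=\varepsilon(1-q)+(1-\varepsilon)q$ and gives
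$$R_d(D)=H(X_{d+1}|X_2^d,Y_1)-H_b(D),\qquad 0\le D\le\tau^d/(8d).$$
In this range the achievable rate of [1] is $H(X_{d+1}|Y_1)-H_b(D)$. It exceeds the optimum by exactly $I(X_{d+1};X_2^d|Y_1)$.

### B. Hidden Gauss-Markov Model

Let $(Y_i)$ be Gauss-Markov with unit variance and correlation $\rho$, $|\rho|<1$, so that $a_k=\rho^k\sqrt{1-\rho^2}$.

For $\sigma>0$, Corollary 1 gives the entire curve. If $\theta\le\sigma^2$, then $\nu=\sigma$ and $D=\theta$. With $\mathbf C=\mathsf T(A)/\sigma$, equations (17) show that $\alpha_0^2$ is the first diagonal entry of $(I+\mathbf C^\top\mathbf C)^{-1}$. Reversing the coordinates, it is also the last diagonal entry of $(I+\mathbf C\mathbf C^\top)^{-1}$. Since $\sigma^2(I+\mathbf C\mathbf C^\top)$ is the covariance of $X_2^{d+1}$ given $Y_1$, we obtain, for every $d$,
$$R_d(D)=\frac12\ln\frac{\operatorname{Var}(X_{d+1}|X_2^d,Y_1)}D,\qquad0<D\le\sigma^2.$$

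For $\sigma=0$, which is the feedforward problem, it is optimal to take $F=0$ and $S=1$ in (14). Only the first $d$ coefficients $g$ of $G$ then matter. By Schur's theorem [20], a vector $g\in\mathbb R^d$ consists of the first $d$ coefficients of an $H^\infty$ function bounded by one if and only if $\|\mathsf T(g)\|_{\rm op}\le1$. Hence, for all $d\ge1$ and $D>0$,
$$R_d(D)=\min\big\{-\ln g_0:\ g\in\mathbb R^d,\ g_0>0,\ \|\mathsf T(g)\|_{\rm op}\le1,\ \|\mathsf T(A)g\|^2\le D\big\}.\tag{23}$$
Maximizing $g_0$ under these constraints is a semidefinite program in $d$ variables. Formula (23) holds for arbitrary Wold coefficients.

For $d=2$ the norm constraint reads $|g_1|\le1-g_0^2$. The distortion-rate function of the Gauss-Markov source with feedforward delay two is therefore
$$D(R)=(1-\rho^2)\Big[e^{-2R}+\Big(\big(e^{-2R}+|\rho|e^{-R}-1\big)^+\Big)^2\Big].$$
The rate (3) corresponds to $D=(1-\rho^4)e^{-2R}$, which is strictly larger whenever $R>0$ and $\rho\ne0$. For $\rho=0.9$ and one bit per symbol, the two distortions are $0.0475$ and about $0.086$.

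## VI. Concluding Remarks

For finite alphabets, a general single-letter characterization is possible at delay one and impossible at every larger delay, although the region remains computable with an error that does not depend on the delay. For Gaussian sources and a single message, linear processing around standard vector quantizers is optimal at every delay, and the optimum is described by finitely many parameters.

Two questions are not settled here. One is the Gaussian trade-off between $R$ and a positive refinement rate $\Delta R$. The other is an exact expression for the binary example beyond the range of Proposition 1.

## Appendix A: Proof of Converse for Proposition 1 and Proposition 3

For Proposition 1, apply the chain rule in the order $X_1,\dots,X_d,Y_1,X_{d+1},Y_2,\dots$ and drop nonnegative terms. This gives
$$n(R+\epsilon)\ge I(X^nY^n;M)\ge\sum_{i=d+1}^nI(X_i;M|X^{i-1},Y^{i-d})\ge\sum_{i=d+1}^n\big[H(X_{d+1}|X_2^d,Y_1)-H(X_i|Z_{1i})\big].$$
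By Fano's inequality and concavity, for small $\epsilon$,
$$\sum_{i=1}^nH(X_i|Z_{1i})\le n\big[H_b(D+\epsilon)+(D+\epsilon)\log(|\mathcal X|-1)\big].$$
Let $n\to\infty$ and then $\epsilon\to0$.

For Proposition 3, take $n=m\ell$. Let $B_j$ be the $j$th block of $\ell$ pairs $(X_i,Y_i)$, and let $P_j=(Y_0,B^{j-1})$. Given $(M,P_j)$, the maps used by decoder 1 in block $j$ form a codetree $U_1^{(j)}$. Given $(M,M_\Delta,P_j)$, those of decoder 2 form a codetree $U_2^{(j)}$. Since $B_j-Y_{(j-1)\ell}-P_j$ is a Markov chain,
$$n(R+\epsilon)\ge I(B^m;M|Y_0)=\sum_{j=1}^mI(B_j;M,P_j|Y_{(j-1)\ell})\ge\sum_{j=1}^mI(B_j;U_1^{(j)}|Y_{(j-1)\ell}).$$
Likewise, $n(R+\Delta R+2\epsilon)\ge\sum_jI(B_j;U_1^{(j)}U_2^{(j)}|Y_{(j-1)\ell})$.

The pairs $(Y_{(j-1)\ell},B_j)$ are identically distributed. By convexity of mutual information in the channel, the average of the $m$ test channels satisfies (11) and the distortion constraints up to $2\epsilon$ per symbol. The test channels form a compact set, so we may let $\epsilon\to0$. ∎

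## Appendix B: Proof of Converse for Proposition 2

We prove the lower bound in (10). Fix a code and write $Z_{1i}=(K_i,\hat S_i,\hat C_i,\hat B_i,\hat B_i')$. For $1\le j<n$, collect the distortion terms that involve $\xi_j$:
$$\delta_j=5\big[1(\hat S_j\ne S_j)+1(\hat B_j\ne B_j(K_j))+1(\hat B'_{j+1}\ne B_j(K_{j+1}))\big]+\big[1+4\cdot1(K_j\ne S_j)\big]1(\hat C_j\ne C_j).$$
Then $\sum_j\mathrm E[\delta_j]\le n(D+\epsilon)$.

Because $d\ge2$, both $Z_{1j}$ and $Z_{1,j+1}$ are functions of $(M,\xi_0^{j-1})$. Condition on these variables, and regard $f=\lambda\delta_j+h\,1(K_j=S_j)$ as a function of $\xi_j$. The sum of $2^{-f}$ over the 16 values of $\xi_j$ is a product of two factors.

- The first is a sum over $(S_j,C_j)$. Apart from the weight $t^{5\cdot1(\hat S_j\ne S_j)}$, summing over $C_j$ gives $2^{-h}(1+t)=1$ if $S_j=K_j$, and $1+t^5$ otherwise. This factor is thus at most $(1+t^5)^2$.
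- The second is a sum over $(B_j(0),B_j(1))$. It equals $(1+t^5)^2$ if $K_{j+1}\ne K_j$. Otherwise one bit is unconstrained, and the sum is at most $2(1+t^5)^2$.

The inequality $H(\xi)\le\mathrm E[f(\xi)]+\log\sum_\xi2^{-f(\xi)}$ now gives
$$H(\xi_j|M,\xi_0^{j-1})\le\mathrm E\big[\lambda\delta_j+h\,1(K_j=S_j)-1(K_{j+1}\ne K_j)\big]+1+4\log(1+t^5).$$
On the other hand,
$$n(R+\epsilon)\ge I(\xi_1^{n-1};M|\xi_0)=\sum_{j=1}^{n-1}\big[4-H(\xi_j|M,\xi_0^{j-1})\big].$$
For every realization, $\sum_{j<n}[h\,1(K_j=S_j)-1(K_{j+1}\ne K_j)]\le J_{n-1}$. Therefore
$$n(R+\epsilon)+\lambda n(D+\epsilon)\ge(n-1)\big[3-4\log(1+t^5)\big]-\mathrm E[J_{n-1}].$$
Divide by $n$, and let $n\to\infty$ and $\epsilon\to0$. ∎

## Appendix C: Proof of (9)

Let $v_0(0)=v_0(1)=0$ and
$$v_i(k)=\max_{k'}\big[v_{i-1}(k')+h\,1(k'=S_i)-1(k'\ne k)\big],$$
so that $J_n=\max_kv_n(k)$. The difference $v_i(1)-v_i(0)$ is a symmetric random walk with steps $\pm h$, clipped to $[-1,1]$. At each step the sum $v_i(0)+v_i(1)$ grows by $h$ plus the amount removed by clipping.

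The first clipping occurs after a time of finite mean. By symmetry, the later clipping times form a renewal process. Start a cycle at $-1$ and write the position as $-1+jh$. The cycle ends either at $j=-1$, where the amount removed is $h$, or at $j=m+1$, where it is $(m+1)h-2$.

By the gambler's ruin formulas, the cycle has mean length $m+1$ and ends in the second way with probability $1/(m+2)$. The mean amount removed per cycle is thus $2((m+1)h-1)/(m+2)$. The renewal-reward theorem gives
$$\bar J=\frac h2+\frac{(m+1)h-1}{(m+1)(m+2)}=\frac1r+\frac{2m+2-r}{r(m+1)(m+2)}.$$
Equation (9) follows from the identity $(2m+2-r)(r+1)=(m+1)(m+2)+\{r\}(1-\{r\})$. ∎

## Appendix D: Proof of Converse for Proposition 4

Fix a code of length $n$ for the reduced problem of Sec. IV-D, and write $W=W^n$ and $V=V^n$. Define
$$g_j\zeta_j=W_j-\mathrm E[W_j|M,W^{j-1}],\qquad\eta=V-\mathrm E[V|M,W],$$
where $g_j\ge0$ and $\zeta_j$ has unit variance. Let $\mathbf S=\mathrm E[\eta\eta^\top]$. By the chain rule and the Gaussian maximum entropy bound,
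$$n(R+\epsilon)\ge I(W,V;M)\ge-\sum_{j=1}^n\ln g_j-\frac12\ln\det\mathbf S.\tag{24}$$
In particular $g_j>0$ and $\mathbf S\succ0$.

The $\zeta_j$ are orthonormal and orthogonal to $\eta$. The matrix $\mathbf G=\mathrm E[W\zeta^\top]$ is lower triangular with diagonal $(g_j)$. Put $\mathbf F=\mathrm E[V\zeta^\top]$. Since $\mathrm E[W\eta^\top]=0$ and $\mathrm E[V\eta^\top]=\mathbf S$, the orthogonal projection of $(W,V)$ on the span of $(\zeta,\eta)$ is $(\mathbf G\zeta,\mathbf F\zeta+\eta)$. Its covariance $\mathbf K$ has the form (22), and hence $\mathbf K\preceq I$.

The estimate $Z_{1i}$ is orthogonal to $\eta$ and to $\zeta_j$ for $j>i-d$. The estimate $Z_{2i}$ is orthogonal to $\eta$ and to $\zeta_j$ for $j>i$. With $\mathbf A$ the $n\times n$ Toeplitz matrix of $A$, Bessel's inequality gives
$$n(D_1+\epsilon)\ge\sum_{i-j<d}(\mathbf A\mathbf G+\sigma\mathbf F)_{ij}^2+\sigma^2\operatorname{tr}\mathbf S,\qquad n(D_2+\epsilon)\ge\sigma^2\sum_{i<j}\mathbf F_{ij}^2+\sigma^2\operatorname{tr}\mathbf S.\tag{25}$$

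It remains to pass from matrices to functions. For $|z|=1$, let $\omega=n^{-1/2}(z^{-1},\dots,z^{-n})^\top$. Define the *symbol* of a matrix $\mathbf B$ as
$$\omega^*\mathbf B\omega=\frac1n\sum_{i,j}\mathbf B_{ij}z^{i-j},$$
and let $G,F,S$ be the symbols of $\mathbf G,\mathbf F,\mathbf S$. Evaluate $\mathbf K\preceq I$ at the vector $(\bar u\omega,\bar v\omega)$. Since $\|\omega^*(u\mathbf G+v\mathbf F)\|\ge|uG+vF|$, we obtain (13). The triple is therefore admissible.

By Jensen's inequality, $\ln G_0\ge\frac1n\sum_j\ln g_j$ and $\ln S\ge\omega^*(\ln\mathbf S)\omega$. The last function has average $\frac1n\ln\det\mathbf S$. Thus (24) gives $\mathsf R\le R+\epsilon$.

By the Cauchy–Schwarz inequality, the square of the $k$th coefficient of the symbol of $\mathbf B$ is at most $\frac1n\sum_{i-j=k}\mathbf B_{ij}^2$. Both $AG$ and the symbol of $\mathbf A\mathbf G$ have no coefficients of negative index. Their coefficients of index $0,\dots,d-1$ differ by $O(1/n)$, because the defining sums differ by at most $d^2$ boundary terms and $|\mathbf G_{ij}|\le1$.

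Hence (25) gives $\mathsf D_1\le D_1+\epsilon+O(1/n)$ and $\mathsf D_2\le D_2+\epsilon$. The converse follows from the continuity noted in Remark 5. Omitting decoder 2 gives the point-to-point statement. ∎

## Appendix E: Proof of Proposition 5

*1) Preliminary identities.* Let $(\alpha,\beta)$ be any pair with $\alpha_0>0$. Put $\kappa=\gamma+1-t$ and $S=1/(1+\gamma)$. The larger root of (15) is at least $t-1$, and $\gamma$ is at least this root. Hence
$$\kappa\ge0,\qquad\kappa|\nu|^2\ge\sigma^2|\beta|^2,\quad\text{with equality in the latter where }\gamma>0.\tag{26}$$
From (16),
$$|\mu|^2=|\alpha|^2+\kappa(1-S),\qquad|\nu|^2=\theta|\mu|^2+\sigma^2(1-S).\tag{27}$$
Thus $|\alpha|^2\le|\mu|^2\le|\nu|^2/\theta$. In particular, the outer functions exist and $|\psi|^2\le1/\theta$.

*2) Existence of a solution.* Let $\mathcal D$ be the set of pairs $(p,q)\in\mathbb R^d\times\mathbb R^d$ with
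$$p_0\ge c_1,\qquad\|p\|\le c_2,\qquad\|\mathsf T(q)\|_{\rm op}\le\theta^{-1/2},$$
where $c_1,c_2>0$ are chosen below. This set is compact and convex. Given $(p,q)\in\mathcal D$, put
$$\mathbf C=\mathsf T(A)\mathsf T(p)^{-1},\qquad\mathbf N=I+(\theta'-\theta)\mathsf T(q)\mathsf T(q)^\top,\qquad v=(I+\mathbf C^\top\mathbf N^{-1}\mathbf C)^{-1}\mathbf e_0.$$
Then $\alpha=v/\sqrt{v_0}$ and $\beta=\mathbf N^{-1}\mathbf C\alpha$ depend continuously on $(p,q)$. They satisfy $\alpha_0>0$, $\mathbf C\alpha=\mathbf N\beta$ and $\alpha+\mathbf C^\top\beta=\mathbf e_0/\alpha_0$. Let $\Phi(p,q)$ consist of the first $d$ coefficients of the functions $\nu$ and $\psi$ associated with $(\alpha,\beta)$. A fixed point of $\Phi$ solves (17).

Multiplying the last equation by $\alpha^\top$ gives $\|\alpha\|^2+\beta^\top\mathbf N\beta=1$. As $I\preceq\mathbf N\preceq(\theta'/\theta)I$,
$$\theta/\theta'\le\|\alpha\|^2+\|\beta\|^2\le1.$$
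So $|\alpha|^2$ and $|\beta|^2$ are at most $d$, and (15) gives $\gamma\le td$. Together with (26), this yields
$$\max\Big\{\theta|\alpha|^2,\ \frac{\sigma^2|\beta|^2}{1+td}\Big\}\le|\nu|^2\le\theta d(1+t).$$
Jensen's and Viète's formulas give Mahler's bound $\|f\|\le2^d\exp\int\ln|f|$ for polynomials of degree less than $d$. It follows that $\nu_0\ge c_1$ and $\|\nu\|\le c_2$, for positive constants that depend only on $\theta,\theta',\sigma,d$. Also $\|\mathsf T(\psi)\|_{\rm op}\le\sup|\psi|\le\theta^{-1/2}$. With these constants, $\Phi$ maps $\mathcal D$ into itself.

For continuity, note that the first $d$ coefficients of an outer function depend continuously on its log-modulus in $L^1$. The functions $\ln|\mu|^2$ and $\ln(|\nu|^2/\theta)$ lie between $\ln|\alpha|^2$ and a constant. Their values depend continuously on $(\alpha,\beta)$ at every point where $\alpha\ne0$. Moreover, $\int\ln|\alpha|$ is continuous on $\{\alpha_0>0\}$ by Jensen's formula. The generalized dominated convergence theorem then gives continuity in $L^1$. Hence $\Phi$ is continuous, and Brouwer's theorem provides a fixed point.

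*3) A triple that attains (18).* Given a solution of (17), define
$$G=\frac\alpha\mu,\qquad F=-\frac{\sigma(1-S)\beta}{\bar\nu\mu},\qquad S=\frac1{1+\gamma}.$$
By (26) and (27), $|G|\le1$ and
$$|F|^2=\frac{\kappa(1-S)^2}{|\mu|^2}=(1-|G|^2)(1-S).$$
The triple is thus admissible, and its rate is $R^*$.

The second identity in (27) gives $\sigma F=\theta\chi-\beta/\psi$. In particular $\beta/\psi$ is bounded, so it belongs to $H^\infty$, and its first $d$ coefficients are $\mathsf T(\psi)^{-1}\beta$. The function $\chi$ has no coefficients of index $d$ or more, and $\chi_+=\mathsf T(\psi)^\top\beta$. By the first equation in (17), the first $d$ coefficients of $AG=(A/\nu)\alpha/\psi$ are $\mathsf T(\psi)^{-1}\beta+(\theta'-\theta)\chi_+$. Therefore
$$[AG+\sigma F]_{<d}=\theta\chi_-+\theta'\chi_+,\tag{28}$$
and the distortions of the triple are $D_1^*$ and $D_2^*$.

*4) Optimality.* Let $(G',F',S')$ be any admissible triple, with values $\mathsf R',\mathsf D_1',\mathsf D_2'$. Put
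$$E'=[AG'+\sigma F']_{<d},\qquad B'=\bar\alpha G'-\sigma\bar\beta F'/\nu.$$
Since $\chi$ has no coefficients of index $d$ or more, $\int E'\bar\chi=\int(AG'+\sigma F')\bar\beta\psi$. The terms in $F'$ therefore cancel in the following sum. With $g$ the vector of the first $d$ coefficients of $\mu G'$, the second equation in (17) gives
$$\int B'\mu+\int E'\bar\chi=\int\mu G'\Big(\bar\alpha+\frac A\nu\bar\beta\Big)=g^\top\big(\alpha+\mathsf T(A/\nu)^\top\beta\big)=\frac{\mu_0G_0'}{\alpha_0}=\frac{G_0'}{G_0}.\tag{29}$$
By (13) and (26), $|B'|^2\le|\alpha|^2+\kappa(1-S')$. Apply $\ln u\le u-1$, and then the arithmetic-geometric mean inequality to each term on the left of (29). We obtain
$$2\ln\frac{G_0'}{G_0}+2\le\int\big[|\alpha|^2+\kappa(1-S')+|\mu|^2\big]+\frac{\|E'_-\|^2}\theta+\theta\|\chi_-\|^2+\frac{\|E'_+\|^2}{\theta'}+\theta'\|\chi_+\|^2.\tag{30}$$
We also have
$$\int\ln\frac{S'}S\le\int\big[(1+\gamma)S'-1\big].\tag{31}$$
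Add (30) and (31). Since $1+\gamma-\kappa=\sigma^2/\theta$ and $E'_-=\sigma F'_-$, the result is
$$2\mathsf R'+\frac{\mathsf D_2'}\theta+\frac{\mathsf D_1'-\mathsf D_2'}{\theta'}\ge c,\tag{32}$$
where $c$ does not depend on $(G',F',S')$.

For the triple of part 3, (26) and (27) give $B'=\bar\mu$, and $E'$ is given by (28). All the inequalities above are then equalities, so this triple minimizes the left side of (32). By Proposition 4, $R_d(D_1^*,D_2^*)=R^*$, and the bracket in (19) is a supporting plane of $R_d$.

Finally, $R_d$ is finite, convex and nonincreasing on the open quadrant. At each point it therefore has a subgradient $-\frac12(s_1,s_2)$ with $s_1,s_2\ge0$. If $s_1>0$, the supremum in (19) is attained at $\theta'=1/s_1$, $\theta=1/(s_1+s_2)$. If $s_1=0$, the supporting plane of slope $-\frac12(s,s_2)$, $s>0$, has value at least $R_d(D_1,D_2)-sD_1/2$ at $(D_1,D_2)$, and we let $s\to0$. ∎

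## Appendix F: Proof of Corollary 1

Take $\theta'=\theta$ and put $\mathbf C=\mathsf T(A/\nu)$. The first equation in (17) is then the congruence in (20). Assume that it holds, and let $\mathbf Z=\mathsf T(z)$. Since $\mathbf Z$ commutes with $\mathbf C$, the $k$th Fourier coefficient of $|\alpha|^2+|\beta|^2$ is $(\mathbf Z^k\alpha)^\top(\alpha+\mathbf C^\top\beta)$ for $0\le k<d$. The vectors $\mathbf Z^k\alpha$ form a basis. Hence the second equation in (17) is equivalent to $|\alpha|^2+|\beta|^2=1$.

Under this condition the roots of (15) are $-1$ and $t-|\alpha|^2$. So $\gamma=(t-|\alpha|^2)^+$, and (16) becomes
$$|\nu|^2=\max\{\sigma^2,\theta|\alpha|^2\},\qquad|\psi|^{-2}=\theta(1+\gamma)=\max\{\theta,\sigma^2+\theta|\beta|^2\}.$$
Thus (17) and (20) have the same solutions. Substitution in (18) gives
$$R^*=\ln\frac{\nu_0}{\alpha_0\sqrt\theta},\qquad D_1^*=\int\frac{\sigma^2+\theta|\beta|^2}{1+\gamma},$$
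which are the expressions in (21). The distortion $\mathsf D_2'$ cancels in (32), so $R_d(D_1^*)=R^*$.

It remains to show that every distortion arises. The triple $(1,0,1)$ gives $R_d(D_{\max})=0$. Conversely, suppose that $\mathsf R'\to0$ along a sequence of admissible triples. Then $G_0'\to1$ and $S'\to1$ in $L^1$. By (12), $G'\to1$ and $F'\to0$ in $L^2$, so $\mathsf D_1'\to D_{\max}$. Hence $R_d(D)>0$ for $0<D<D_{\max}$, and at such a point $R_d$ has a subgradient $-1/(2\theta)<0$.

Solve (20) for this $\theta$, and take admissible triples with $\mathsf D_1'\le D$ and $\mathsf R'\to R_d(D)$. The infimum of $2\mathsf R'+\mathsf D_1'/\theta$ over all admissible triples is $2R_d(D)+D/\theta$. So $\mathsf D_1'\to D$, and the slack in (32) tends to zero. By the derivation of (30) and (31), this slack is at least
$$\frac{\|E'-\theta\chi\|^2}\theta+\int\Big[\frac{S'}S-1-\ln\frac{S'}S\Big].$$
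Thus $E'\to\theta\chi$ in $L^2$ and $S'\to S$ in measure. As $0\le S'\le1$, it follows that $\mathsf D_1'\to D_1^*$, and therefore $D=D_1^*$. ∎
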